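\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\title{Homothetic triangle representations from shortest paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, based on shortest paths and Brouwer's fixed point
theorem, that planar graphs are exactly the intersection graphs of
homothetic triangles no three of which share a point.
\end{abstract}

\section{Introduction}

An \emph{intersection representation} of a graph assigns a shape in the
plane to each vertex, so that two shapes meet exactly when their vertices
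are adjacent. It is a \emph{contact representation} if the shapes have
disjoint interiors, and it is \emph{simple} if no three shapes have a common
point. Our shapes are closed triangles, and all homotheties have positive
ratio.

Contact representations of planar graphs are known for
disks~\cite{Koe36}, triangles~\cite{FOR94}, squares~\cite{S93} and general
convex bodies~\cite{S90}, in some cases under connectivity assumptions. For
homothetic triangles, Gon\c{c}alves, L\'ev\^eque and Pinlou obtained the
following.

\begin{theorem}[\cite{GLP11}]\label{th:contact}
If a planar triangulation is 4-connected, then it is the contact graph of a
family of homothetic triangles.
\end{theorem}

They derived it from Schramm's Convex Packing Theorem, itself a consequence
of his Monster Packing Theorem~\cite{S90}. Schrezenmaier~\cite{Swg17} found
another proof, using the linear systems that Felsner~\cite{Fel09} attaches
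to Schnyder woods. Separating triangles can make a contact representation
impossible, but the obstruction disappears when overlaps are allowed.

\begin{theorem}[\cite{GLP19}]\label{th:main}
The graphs that admit a simple intersection representation with homothetic
triangles are exactly the planar graphs.
\end{theorem}

This settled Lehmann's conjecture that planar graphs are max-tolerance
graphs (see~\cite{KKLS06,GLP19}). The proof in~\cite{GLP19} starts from
Theorem~\ref{th:contact}. It removes the points common to three triangles
one at a time, by three successive perturbations each, and then inducts on
the separating triangles.

We prove Theorem~\ref{th:main} without Theorem~\ref{th:contact}, packing
theorems or Schnyder woods. Apart from elementary facts on planar graphs, we
only use Brouwer's theorem: a continuous map from a cube $[0,1]^m$ to itself
has a fixed point. The idea is to weight the vertices so that, for every
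vertex, its three distances to the outer vertices add up to one plus its own
weight. These distances are then the coordinates of its triangle. A single
convex combination removes all the triple points and fills in the separating
triangles. Theorem~\ref{th:contact} comes out as a by-product.

Several ingredients are borrowed. Schramm~\cite{S93} used vertex-weighted
distances as coordinates for square tilings, with weights given by an
extremal problem, and Brouwer's theorem is also the tool behind~\cite{S90}.
The encoding by vectors of $\RR^3$, the three monotone paths of
Lemma~\ref{lem:packing} and the drawing of Lemma~\ref{lem:planar} are in the
spirit of Schnyder's work~\cite{Sch89} and of orthogonal
surfaces~\cite{Mil02}. Shapes that shrink to a point are analysed in the
usual way (see~\cite{GLP11,FSS18}), and the plan of opening the triple points
and recursing comes from~\cite{GLP19}. To our knowledge, the equation for the
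weights and the simultaneous perturbation are new.

\section{Intersection representations from shortest paths}

Indices are taken modulo $3$. Let $e_1,e_2,e_3$ be the standard basis of
$\RR^3$, let $\one=(1,1,1)$, and let $\sigma(x)=x_1+x_2+x_3$. The relations
$\le$ and $<$ between vectors, and the minimum $x\wedge y$, are taken in
every coordinate. We work in the plane $\Pi=\{q\in\RR^3:\sigma(q)=1\}$, and
for $x\in\RR^3$ we set
\[
\Delta(x)=\{q\in\Pi : q\le x\}.
\]
Write $\sigma(x)=1+h$. The set $\Delta(x)$ is empty if $h<0$ and is a point
if $h=0$. If $h>0$, it is the triangle with \emph{corners} $x-he_i$ and with
interior $\{q\in\Pi:q<x\}$. These triangles are all the homothets of a
single one, so up to an affine map every family of homothetic triangles has
this form. Note that $\Delta(x)\cap\Delta(y)=\Delta(x\wedge y)$.

We begin with the easy direction of Theorem~\ref{th:main}.

\begin{lemma}\label{lem:planar}
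A graph with a simple intersection representation by triangles
$\Delta(x(v))$ is planar.
\end{lemma}

\begin{proof}
If $x(u)\le x(v)$ with $u\ne v$, then $v$ is the only neighbor of $u$, and
deleting $u$ does not affect planarity. So assume that the vectors are
pairwise incomparable. Draw the graph in $\RR^3$, with $v$ at $x(v)$ and
with each edge $uv$ as the union of the segments
$S_{uv}=[x(u),x(u)\wedge x(v)]$ and $S_{vu}$. A point $z\in S_{uv}$ satisfies
$x(u)\wedge x(v)\le z\le x(u)$. As the representation is simple,
\begin{equation}\label{eq:dom}
z\in S_{uv}\ \text{ and }\ z\le x(w)\quad\Longrightarrow\quad w\in\{u,v\}.
\end{equation}
By incomparability, $x(u)$ is the only vertex on $S_{uv}$. Let $z$ lie on
$S_{uv}$ and on $S_{u'v'}$, with $(u,v)\ne(u',v')$. If $u\ne u'$,
then~\eqref{eq:dom} gives $u'=v$ and $v'=u$, so $z$ is the bend of the edge
$uv$. If $u=u'$ and $z\ne x(u)$, then one segment contains the other, say
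$S_{uv'}\subseteq S_{uv}$, and the point $x(u)\wedge x(v')$
violates~\eqref{eq:dom}. Hence the drawing has no crossing.

It remains to see that the projection along $\one$ is injective on the
drawing. Otherwise two of its points satisfy $z<z'$, so $z<x(w)$ for some
$w$. Then $z$ is not a vertex, so it lies on some $S_{uv}$, and
$w\in\{u,v\}$. But $z_i\ge x_i(u)$ in a coordinate where $x(u)$ is smaller
than $x(v)$, and $z_j\ge x_j(v)$ in a coordinate where it is larger, a
contradiction.
\end{proof}

For the other direction it is enough to represent triangulations (simple
plane graphs whose faces are all bounded by 3-cycles), since every planar
graph is an induced subgraph of one. We use two standard facts about a
triangulation $T$. First, adding an edge makes it nonplanar. Second, if a set
$S$ of at most three vertices disconnects $T$, then $S$ is a 3-cycle and
$T-S$ has exactly two components, the inside and the outside of this cycle.

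Let $T$ have vertex set $V$ and outer vertices $a_1,a_2,a_3$, numbered in any
order. Call a map $x:V\to[0,1]^3$ \emph{admissible} if
\begin{itemize}
\item[(a)] $x(a_i)=\one-e_i$ for each $i$, and
\item[(b)] $\sigma(x(u)\wedge x(v))\ge1$ for each edge $uv$, that is,
$\Delta(x(u))$ meets $\Delta(x(v))$.
\end{itemize}
The left side of (b) is concave in $x$, so \emph{a convex combination of
admissible maps is admissible}. By (a), the three outer triangles meet
pairwise in single points and have no common point.

\begin{proposition}\label{prop:main}
Every triangulation $T$ has an admissible map $x$ such that no three of the
sets $\Delta(x(v))$ have a common point.
\end{proposition}

This implies Theorem~\ref{th:main}. Indeed, every vertex has at least two
neighbors, so none of the sets $\Delta(x(v))$ is reduced to a point. Their
intersection graph contains $T$ by (b) and is planar by
Lemma~\ref{lem:planar}, so it equals $T$.

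We first construct a packing in which triangles may shrink to points.

\begin{lemma}\label{lem:packing}
Every triangulation $T$ has an admissible map $y$ such that the sets
$\Delta(y(v))$ have pairwise disjoint interiors.
\end{lemma}

\begin{proof}
Give weight $h(a_i)=1$ to the outer vertices, and a weight $h(v)\in[0,1]$ to
each inner vertex. The \emph{length} of a path $v_0v_1\dots v_k$ is
$h(v_0)+\dots+h(v_{k-1})$. Let $y_i(v)$ be the length of a shortest path from
$v$ to $a_i$. Then (a) holds, and
\begin{equation}\label{eq:lip}
y_i(u)\le h(u)+y_i(v)\qquad\text{for every edge $uv$ and every $i$.}
\end{equation}
An inner vertex $v$ satisfies $\sigma(y(v))\ge3h(v)$. So replacing every
inner weight $h(v)$ by
\[
\max\{0,\ 1+2h(v)-\sigma(y(v))\}
\]
defines a continuous map from the cube of inner weights to itself. Let $h$ be
a fixed point. Then
\begin{equation}\label{eq:fix}
\sigma(y(v))\ge1+h(v),\qquad\text{with equality if }h(v)>0,
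\end{equation}
and this holds for the outer vertices too.

\paragraph{Adjacent vertices meet.}
Let $uv$ be an edge. By symmetry, assume that $y_i(u)\le y_i(v)$ for at least
two indices $i$. Using~\eqref{eq:lip} for the third index, we get
$\sigma(y(u)\wedge y(v))\ge\sigma(y(u))-h(u)\ge1$. This is~(b).

\paragraph{Shortest paths are monotone.}
Let $w$ follow $u$ on a shortest path to $a_i$, so that
$y_i(w)=y_i(u)-h(u)$. We show that $y_j(w)\ge y_j(u)$ for $j\ne i$. If
$h(u)=0$, this is~\eqref{eq:lip}. If $h(u)>0$ and it failed, we would have
$\sigma(y(u)\wedge y(w))<\sigma(y(u))-h(u)=1$, contrary to~(b).

\paragraph{Vertices of positive weight do not overlap.}
Suppose that $u\ne v$ have positive weight and that some $q\in\Pi$ satisfies
$q<y(u)$ and $q<y(v)$. Outer triangles do not overlap, so we may assume that
$u$ is inner. The three sets
\[
A_i=\{w\in V:\ y_i(w)<q_i,\ \ y_{i+1}(w)>q_{i+1},\ \ y_{i+2}(w)>q_{i+2}\}
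\]
are pairwise disjoint and contain neither $u$ nor $v$. Let $P_i$ be a
shortest path from $u$ to $a_i$, with $u$ deleted. Every $w\in P_i$ lies in
$A_i$. Indeed, the last two inequalities follow from monotonicity, and
\[
y_i(w)\le y_i(u)-h(u)=1-y_{i+1}(u)-y_{i+2}(u)<q_i .
\]
In particular $a_i\in A_i$ for each $i$, so $v$ is inner as well, and it has
similar paths $Q_i\subseteq A_i$. Add a vertex in the outer face and join it
to $a_1,a_2,a_3$. This vertex, $u$ and $v$ are all adjacent to each of the
three disjoint connected sets $P_i\cup Q_i$. We have found a $K_{3,3}$ minor
in a planar graph, a contradiction.

\paragraph{Vertices of weight zero are points.}
Let $h(v)=0$, and let $Z$ be the component of $v$ in the subgraph induced by
the vertices of weight zero. As $Z$ contains no outer vertex, it has at least
three neighbors $w\notin Z$. They have positive weight, and $y(v)\le y(w)$
by~\eqref{eq:lip}. So $\Delta(y(v))$ lies in triangles with disjoint
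interiors, and its own interior is empty.

Thus equality always holds in~\eqref{eq:fix}. All three coordinates of an
inner vertex $v$ are at least $h(v)$, and their sum is $1+h(v)$, so
$y(v)\in[0,1]^3$.
\end{proof}

For the octahedron $K_{2,2,2}$, for instance, the inner weights $1/3$ form a
fixed point, and the three inner triangles share the point $\frac13\one$. It
remains to remove such points.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We use induction on $|V|$. Take $y$ from Lemma~\ref{lem:packing}, and write
\[
t(v)=\Delta(y(v)),\qquad h(v)=\sigma(y(v))-1,\qquad c^i(v)=y(v)-h(v)e_i .
\]
Call $v$ \emph{large} if $h(v)>0$. Otherwise $t(v)$ is a point, equal to its
three corners $c^i(v)$. For $p\in\Pi$, let $V_p=\{v:p\in t(v)\}$ and
$Z_p=\{v:t(v)=\{p\}\}$. As in~\cite{GLP19}, call $p$ \emph{bad} if
$|V_p|\ge3$. If no point is bad, which is the case when $|V|=3$, we take
$x=y$. Otherwise we build an admissible map $x^p$ for each bad point $p$, and
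average.

\paragraph{Step 1: defining $x^p$ on $V_p$.}
Fix a bad point $p$. Note that some outer vertex is not in $V_p$.

\begin{claim}\label{cl:bad}
The set $V_p$ has exactly three large vertices, which can be named
$b_1,b_2,b_3$ so that $c^{i+1}(b_i)=p$. Either $Z_p$ is empty, or $b_1b_2b_3$
is a cycle of $T$ and $Z_p$ is the set of vertices inside it. All coordinates
of $p$ are positive.
\end{claim}

For the large vertices $v\in V_p$, the vectors $y(v)-p$ are nonnegative and
nonzero. Their supports are disjoint, since otherwise two of them would give
$\sigma(y(u)\wedge y(v))>1$, an overlap. So there are at most three such
vertices, and if there are three we can name them so that
$y(b_i)=p+h(b_i)e_{i+1}$. If $Z_p$ is empty, there are three because $p$ is
bad. Otherwise let $Z$ be a component of $T[Z_p]$. By (b), its neighbors lie
in $V_p$, so they are large. These at most three vertices separate $Z$ from
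an outer vertex. Hence they form a 3-cycle whose inside is $Z$, and in
particular $Z=Z_p$. Finally, $p_j<y_j(b_{j-1})\le1$ for all $j$. If
$p_i\le0$, then $a_i$ would be a large vertex of $V_p$ for which $y(a_i)-p$
has two positive coordinates, which is impossible. This proves the claim.

\medskip
It follows that bad points are corners, so their number $N$ is finite. Let
$T_p$ be the triangulation $T[V_p]$ if $Z_p\ne\emptyset$, and a 3-cycle on
$b_1,b_2,b_3$ otherwise. Its outer vertices are $b_1,b_2,b_3$, and it has
fewer vertices than $T$. By induction, it has a map $x^p:V_p\to[0,1]^3$ as in
the proposition. In particular $x^p(b_i)=\one-e_i$.

\paragraph{Step 2: extending $x^p$ to $V$.}
Consider the three sectors
\[
R^p_i=\{q\in\Pi:\ q_i\ge p_i,\ \ q_{i+1}<p_{i+1}\}.
\]
They partition $\Pi\setminus\{p\}$, because for $q\ne p$ the set
$\{i:q_i\ge p_i\}$ has one or two elements. The corner $c^{i+1}(v)$ both
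maximizes $q_i$ and minimizes $q_{i+1}$ over $t(v)$, so $t(v)$ meets $R^p_i$
if and only if $c^{i+1}(v)\in R^p_i$. For $v\notin Z_p$, set
\begin{equation}\label{eq:ext}
x^p_i(v)=
\begin{cases}
1&\text{if $t(v)$ meets $R^p_i$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
This agrees with Step~1 at $b_i$. Indeed $c^{i+1}(b_i)=p\notin R^p_i$, while
the other two corners of $t(b_i)$ are
\[
p+h(b_i)(e_{i+1}-e_{i+2})\in R^p_{i+1}\qquad\text{and}\qquad
p+h(b_i)(e_{i+1}-e_i)\in R^p_{i+2}.
\]

\begin{claim}\label{cl:adm}
The map $x^p$ is admissible for $T$.
\end{claim}

The coordinates of $p$ lie strictly between $0$ and $1$. So $t(a_i)$, on
which $q_i\le0$, misses $R^p_i$, but it contains $e_{i+1}\in R^p_{i+1}$ and
$e_{i+2}\in R^p_{i+2}$. This gives (a). For (b), let $uv$ be an edge and let
$q\in t(u)\cap t(v)$. If $q=p$, then $uv$ is an edge of $T_p$ and Step~1
applies. If $q\ne p$, then $u,v\notin Z_p$ and $q$ lies in some $R^p_i$, so
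$x^p_i(u)=x^p_i(v)=1$. This proves the claim.

\paragraph{Step 3: averaging.}
For $0<\delta<1/N$, the convex combination
\[
x=(1-N\delta)\,y+\delta\sum_{p\text{ bad}}x^p
\]
is admissible. We show that for $\delta$ small enough, any three distinct
vertices $u,v,w$ satisfy $\sigma(x(u)\wedge x(v)\wedge x(w))<1$. If $t(u)$,
$t(v)$, $t(w)$ have no common point, this strict inequality holds for $y$,
hence for $x$ when $\delta$ is small.

Otherwise $u,v,w\in V_p$ for some bad point $p$. For each $i$, choose
$s_i\in\{u,v,w\}$ as follows. If $b_i$ is in the triple, let $s_i=b_i$. If
not, the triple meets $Z_p$, and we let $s_i$ be a vertex of the triple in
$Z_p$ with $x^p_i$ smallest. Since $x^p_i(b_i)=0$ and $x^p_i(b_j)=1$ for
$j\ne i$, the vertex $s_i$ minimizes $x^p_i$ over the whole triple. Moreover
$c^{i+1}(s_i)=p$ in both cases. Therefore:
\begin{itemize}
\item $\sum_i y_i(s_i)=\sum_i p_i=1$;
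\item $\sum_i x^r_i(s_i)=1$ for every bad point $r\ne p$, because
$s_i\notin Z_r$, so by~\eqref{eq:ext} the $i$-th term is $1$ exactly when
$p\in R^r_i$;
\item $\sum_i x^p_i(s_i)=\sigma(x^p(u)\wedge x^p(v)\wedge x^p(w))<1$, by the
choice of $x^p$ in Step~1.
\end{itemize}
Averaging these gives
$\sigma(x(u)\wedge x(v)\wedge x(w))\le\sum_i x_i(s_i)<1$, as required.
\end{proof}

\section{Conclusion}

The argument also proves Theorem~\ref{th:contact}. Suppose that $T$ has no
separating triangle. A set $t(v)$ reduced to a point would be a bad point $p$
with $Z_p\ne\emptyset$, which Claim~\ref{cl:bad} then excludes. So all the
$t(v)$ are triangles. The proof of (b) in Claim~\ref{cl:adm} now applies to
any two vertices with $t(u)\cap t(v)\ne\emptyset$. By concavity
$\Delta(x(u))$ meets $\Delta(x(v))$, and hence $uv$ is an edge. Thus the
triangles $t(v)$ form a contact representation of $T$.

Because it relies on a fixed point, our proof gives neither the uniqueness of
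this contact representation nor a polynomial algorithm to find it, two
questions mentioned in~\cite{GLP19}. It may be useful to approach them
through the piecewise linear system $\sigma(y(v))=1+h(v)$, which has only one
unknown and one equation for each inner vertex.

\end{document}
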